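\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}

\title[The sharp range of local existence]{The sharp range of local existence for a hyperbolic equation of viscoelasticity with sources and damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a viscoelastic wave equation on a bounded three-dimensional $C^2$ domain, with a monotone damping of order $m\ge1$ and a source of order $p$. We show that all finite energy data generate local weak solutions if $p\le\max\{5,6m/(m+1)\}$, and that this fails for every larger $p$. For $p\le5$ we also prove uniqueness and continuous dependence under an integrability condition on the past history. The main tool is a space-time estimate that tolerates nonlinear damping, obtained from an interaction Morawetz inequality.
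\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature Overview}
The stress in a viscoelastic medium depends on the whole past of the deformation. Since the work of Dafermos \cite{Daf}, the resulting equations have been treated as evolution problems for the displacement, the velocity and the history. Suppose that such an equation also carries a friction of order $m$ and a source of order $p$. In three dimensions, Guo, Rammaha, Sakuntasathien, Titi and Toundykov \cite{GRSTT} proved that all finite energy data generate local solutions when $p\frac{m+1}{m}<6$, together with uniqueness under further conditions. We know of no extension of this range in the presence of memory.

More is known without memory. The case $p\le3$ is treated in \cite{GT}, and the threshold $6m/(m+1)$ appears in \cite{Fei,STV,BL1,BL2}. With linear damping on a smooth domain, the Strichartz estimates of \cite{BLP,BSS} reach $p=5$. They do not apply directly to nonlinear damping, which need not lie in $L^1(0,T;L^2)$. Todorova and Yordanov \cite{TY} found a substitute for $m=5/3$ by means of a nonlinear multiplier. Liu, Meng, Han and Zhang \cite{LMHZ} developed it into well-posedness for dissipative sources with $1<m\le5$ and $p\le\min\{5,3m\}$. They singled out the triangle $1<m<5/3$, $3m<p\le5$ as open. Its part $p\le7-2m$ was treated on the torus in \cite{LMZ}. In another direction, Guo \cite{Guo} reached exponents $p>6$ on the torus for large $m$ and data with extra integrability.

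This paper has two goals:
\begin{itemize}
\item to find exactly the pairs $(m,p)$ for which the existence theorem of \cite{GRSTT} holds;
\item to prove Hadamard well-posedness up to $p=5$ for weak damping as well, including the whole triangle above, with no sign condition on the source.
\end{itemize}

\subsection{The model}
Let $\Om\subset\R^3$ be a bounded domain with $C^2$ boundary $\Gamma$. As in \cite{GRSTT}, we consider
\begin{equation}\label{model}
\begin{cases}
u_{tt}-k_0\Delta u+\int_0^\infty\mu(s)\Delta u(t-s)\,ds+g(u_t)=f(u)&\text{in }\Om\times(0,\infty),\\
u=0&\text{on }\Gamma\times\R,\\
u=u_0&\text{in }\Om\times(-\infty,0],
\end{cases}
\end{equation}
where $k_0=1+\int_0^\infty\mu$. We write $a=u_0(0)$, $b=\partial_tu_0(0)$, $\Phi(s)=\int_0^sf$, and
\[
y(t)=\int_0^\infty\mu(s)u(t-s)\,ds,\qquad \sigma=k_0u-y .
\]
The equation then reads $u_{tt}-\Delta\sigma+g(u_t)=f(u)$.

\subsection{Notation}
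Throughout, $q=m+1$ and $q'=(m+1)/m$. The norms of $L^r(\Om)$ and of the Lorentz space $L^{r,s}(\Om)$ are $\norm\cdot_r$ and $\norm\cdot_{r,s}$, and $(\cdot,\cdot)$ is the $L^2$ product. For a space $B$ of functions of $x$, $L^rB$ means $L^r$ in time with values in $B$, and $\mathcal MB$ is the space of finite $B$-valued measures in time. In $L^r_xL^s_t$ the time norm is taken first. The norm $\norm\cdot_{L^r}$ refers to space-time.

For $z$ defined on $\Om\times\R$ we put $z^*(x)=\operatorname{ess\,sup}_t|z(x,t)|$, $\partial^hz(t)=z(t+h)-z(t)$, $X^r=L^{r,2}_xL^2_t$, and
\[
[z]_r=\sup_{h\ne0}|h|^{-1/2}\norm{\partial^hz}_{X^r},\qquad
[z]^0_r=\limsup_{h\to0}|h|^{-1/2}\norm{\partial^hz}_{X^r}.
\]
The embedding $H^1_0\subset L^{6,2}$ and H\"older's inequality in Lorentz spaces give, for $U=U(x)$,
\begin{equation}\label{lor}
\begin{gathered}
\norm z_{X^6}\le C\norm{\nabla z}_{L^2},\qquad
\iint|Fz|\le C\norm F_{X^{6/5}}\norm z_{X^6},\\
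\norm{U^4z}_{X^{6/5}}\le C\norm U_{6,\infty}^4\norm z_{X^6}.
\end{gathered}
\end{equation}

\subsection{Main Results}
\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item $g$ is continuous and monotone increasing, $g(0)=0$, and $c_1|s|^{m+1}\le g(s)s\le c_2|s|^{m+1}$ for $|s|\ge1$, where $m\ge1$ and $c_1,c_2>0$.
\item $f\in C^1(\R)$ and $|f'(s)|\le C(1+|s|^{p-1})$, where $p\ge1$.
\item $\mu\in C^1([0,\infty))\cap L^1(0,\infty)$, $\mu>0$ and $\mu'\le0$.
\item $\int_0^\infty\mu(s)\big(\norm{\nabla u_0(-s)}_2^2+\norm{\partial_tu_0(-s)}_2^2\big)ds<\infty$, and $(u_0,\partial_tu_0)$ is weakly continuous at $t=0$ with values in $H^1_0\times L^2$.
\end{itemize}
\end{assumption}

These are the hypotheses of \cite{GRSTT} without the restrictions on $p$. We read the half-line $\R^+$ of that paper as closed, like its $\R^-$, so kernels that are unbounded at $0$ are not considered.

\begin{definition}\label{def}
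A \emph{weak solution} on $(-\infty,T]$ is a function $u$, equal to $u_0$ for $t\le0$, such that $u\in C([0,T];H^1_0)$, $u_t\in C([0,T];L^2)\cap L^q(\Om\times(0,T))$, $u_t(0)=b$, and
\begin{equation}\label{weak}
(u_t,\phi)\Big|_0^t+\int_0^t\big[(\nabla\sigma,\nabla\phi)-(u_t,\phi_t)\big]+\int_0^t\!\!\int_\Om g(u_t)\phi=\int_0^t\!\!\int_\Om f(u)\phi
\end{equation}
for all $t\le T$ and all $\phi\in C([0,T];H^1_0)\cap L^q(\Om\times(0,T))$ with $\phi_t\in C([0,T];L^2)$.
\end{definition}

The quadratic energy and the dissipation due to memory are
\begin{align*}
E(t)&=\tfrac12\norm{u_t(t)}_2^2+\tfrac12\norm{\nabla u(t)}_2^2+\tfrac12\int_0^\infty\mu(s)\norm{\nabla(u(t)-u(t-s))}_2^2\,ds,\\
D(t)&=-\tfrac12\int_0^t\!\!\int_0^\infty\mu'(s)\norm{\nabla(u(\tau)-u(\tau-s))}_2^2\,ds\,d\tau .
\end{align*}
The threshold in our first two theorems is
\[
p_*(m)=\max\Big\{5,\frac{6m}{m+1}\Big\}.
\]

\begin{theorem}[{\bf Short-time existence}]\label{exist}
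Let Assumption \ref{ass} hold with $p\le p_*(m)$. Then \eqref{model} has a weak solution on $(-\infty,T]$ for some $T>0$, and for $0\le t\le T$
\begin{equation}\label{EI}
E(t)+D(t)+\int_0^t\!\!\int_\Om g(u_t)u_t=E(0)+\int_\Om\big[\Phi(u(t))-\Phi(a)\big].
\end{equation}
If $p<5$ or $m>5$, then $T$ depends on the data only through $E(0)$.
\end{theorem}

The last term of \eqref{EI} equals $\iint f(u)u_t$ whenever that integral exists. The range of exponents cannot be enlarged.

\begin{theorem}[{\bf Nonexistence}]\label{nonexist}
Let $g$ and $\mu$ satisfy Assumption \ref{ass}, and let $f(s)=|s|^{p-1}s$ with $p>p_*(m)$. There is $a\in H^1_0(\Om)$ such that \eqref{model} with $u_0(t)\equiv a$ has no weak solution on $(-\infty,T]$ for any $T>0$.
\end{theorem}

For $m>5$ and $p\le5$, uniqueness and continuous dependence are contained in \cite{GRSTT}. For $m\le5$ put
\[
\kappa=\min\{3,5/m\},\qquad S_T=L^{\kappa+1}(0,T;L^{3\kappa+3}(\Om)).
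\]

\begin{theorem}[{\bf Uniqueness and continuous dependence}]\label{unique}
Let Assumption \ref{ass} hold with $m\le5$ and $p\le5$. If $m>5/3$, assume also that $f\in C^2$ and $|f''(s)|\le C(1+|s|^3)$. Suppose that
\begin{equation}\label{hist}
\int_0^\infty\mu(s)\norm{u_0(-s)}_{3\kappa+3}\,ds<\infty .
\end{equation}
Then for some $T>0$ there is a weak solution $u\in S_T$, and it is the only weak solution in $S_T$.

Let $u_0^j$ be data for which the integrals \eqref{hist} are bounded and the quadratic energy $\tilde E_j(0)$ of $u_0^j-u_0$ tends to zero. Then there is $T>0$ such that, for large $j$, the solutions $u^j\in S_T$ exist and the quadratic energy of $u^j-u$ satisfies $\sup_{[0,T]}\tilde E_j\le C\tilde E_j(0)$.
\end{theorem}

\begin{remark}
All proofs remain valid for $\mu\equiv0$. Condition \eqref{hist} is then void, and Theorem \ref{unique} covers the triangle left open in \cite{LMHZ}. With memory, Theorem \ref{exist} needs no extra condition on the history. We do not know whether \eqref{hist}, or the restriction to $S_T$, can be removed from Theorem \ref{unique}.
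\end{remark}

The proofs rest on the linear estimate in Proposition \ref{lin}, in which the damping enters only through the norms $\norm{g(u_t)}_{L^{q'}}$ and $\norm{u_t}_{L^q}$. It is derived from the two-dimensional interaction Morawetz inequality of Planchon and Vega \cite{PV} and of Colliander, Grillakis and Tzirakis \cite{CGT}. The control of boundary terms by a Rellich identity follows \cite{PV}. The use of density-flux identities for a general dispersion relation, with a supremum over translations, follows Ifrim and Tataru \cite{IT1,IT2}. For the undamped equation on smooth domains, the $L^5_xL^2_t$ and $L^4L^{12}$ bounds that we meet are known from \cite{SS} and \cite{BSS}. Norms with the time integral inside were used for the quintic equation in \cite{BG}. We need them because the memory can sustain stationary singularities.

\section{Local solutions}

\subsection{A Space-Time Estimate}
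The following result is proved in the Appendix.

\begin{proposition}\label{lin}
Let $2\le q\le6$. Let $z,F_1,F_2,F_3,Y$ be real, vanish for $t\notin[0,2]$, and satisfy
\begin{equation}\label{lineq}
z_{tt}-k_0\Delta z=F_1+F_2+F_3+\Delta Y\quad\text{in }\Om\times\R .
\end{equation}
Assume that the following quantities are finite:
\begin{align*}
\N&=\norm z_{L^\infty H^1_0}+\norm{z_t}_{L^\infty L^2}+\norm{z_t}_{L^q}+\norm{F_1}_{L^{q'}}+\norm{F_2}_{\mathcal ML^2}+\norm{Y_t}_{\mathcal MH^1_0},\\
\N_3&=[F_3]_{6/5}+\norm{F_3^*}_{6/5,\infty}.
\end{align*}
Then, with $C=C(\Om,k_0,q)$:
\begin{itemize}
\item[(a)] $[z]_6+\norm{z^*}_{6,\infty}\le C(\N+\N_3)$.
\item[(b)] If $F_2\in L^1L^2$ and $Y_t\in L^1H^1_0$, then $[z]_6^0\le C[F_3]^0_{6/5}$.
\item[(c)] If $q\le8/3$ and $F_3=0$, then $\norm{k_0z+Y}_{L^4L^{12}}\le C\N$.
\end{itemize}
\end{proposition}

\subsection{The Energy}
Let $u\in L^\infty(0,T;H^1_0)$ have the history $u_0$. Then
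\[
y(t)=\int_0^t\mu(t-s)u(s)\,ds+y_0(t),\qquad y_0(t)=\int_0^\infty\mu(t+s)u_0(-s)\,ds .
\]
Hence $y\in W^{1,1}(0,T;H^1_0)$, $y_t=\mu(0)u+\int_0^\infty\mu'(s)u(\cdot-s)\,ds$, and
\begin{equation}\label{yt}
\int_0^T\norm{\nabla y_t}_2\le2\mu(0)T\norm{\nabla u}_{L^\infty L^2}+\int_0^\infty(\mu(s)-\mu(s+T))\norm{\nabla u_0(-s)}_2\,ds .
\end{equation}
The last integral tends to zero with $T$. The function $\int_0^\infty\mu(s)\norm{\nabla u(t-s)}_2^2ds$ is differentiated in the same way as $y$. Expanding the squares in $E$ and $D$ therefore gives
\begin{equation}\label{Q}
E(t)+D(t)-E(0)=Q(t)-Q(0),
\end{equation}
where
\[
Q(t)=\tfrac12\norm{u_t}_2^2+\tfrac{k_0}2\norm{\nabla u}_2^2-(\nabla y,\nabla u)+\int_0^t(\nabla y_t,\nabla u).
\]
The next statement is the difference quotient argument of \cite{KL}.

\begin{proposition}\label{dq}
Let $(u,u_t)$ be weakly continuous on $[0,T]$ with values in $H^1_0\times L^2$, let $u_t\in L^q$, and let $u_{tt}-\Delta\sigma=\Psi\in L^{q'}+L^1L^2+L^\infty L^{6/5}$. Given $0\le t_1<t_2\le T$, let $\hat u$ equal $u$ on $[t_1,t_2]$, $u(t_1)$ before $t_1$, and $u(t_2)$ after $t_2$. Put $D_h\hat u=(\hat u(\cdot+h)-\hat u(\cdot-h))/(2h)$. Then
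\[
Q(t_2)-Q(t_1)=\lim_{h\downarrow0}\int_{t_1}^{t_2}\!\!\int_\Om\Psi\,D_h\hat u .
\]
A summand of $\Psi$ in $L^{q'}+L^1L^2$ contributes its integral against $u_t$.
\end{proposition}

\begin{proof}
By mollification in time, $D_h\hat u$ is an admissible test function. Antisymmetry gives $\int(u_t,D_h\hat u_t)=0$, and $D_h\hat u(t_i)\rightharpoonup\frac12u_t(t_i)$ in $L^2$. Next,
\[
\int_{t_1}^{t_2}(\nabla u,\nabla D_h\hat u)=\frac1{2h}\int_{t_2-h}^{t_2}(\nabla u,\nabla u(t_2))-\frac1{2h}\int_{t_1}^{t_1+h}(\nabla u,\nabla u(t_1)),
\]
which tends to $\frac12\norm{\nabla u}_2^2\big|_{t_1}^{t_2}$. In the memory term we write $D_h\hat u$ as the derivative of the mean of $\hat u$ over $(t-h,t+h)$, integrate by parts, and use weak continuity. Finally, $D_h\hat u\to u_t$ in $L^q$ and weakly$^*$ in $L^\infty L^2$.
\end{proof}

\subsection{Truncated Sources and the Case $m>5$}
Choose smooth odd functions $\pi_n$ with $0\le\pi_n'\le1$, $\pi_n(s)=s$ for $|s|\le n/2$, and $\pi_n'(s)=0$ for $|s|\ge n$. Put $f_n=f\circ\pi_n$ and $\Phi_n(s)=\int_0^sf_n$; the index $n=\infty$ refers to $f$ and $\Phi$. Each $f_n$ is bounded and has a bounded derivative. For such a source, \cite[Theorems 1.3 and 1.6]{GRSTT} provide a global weak solution $u_n$ satisfying the energy identity. (For $\mu\equiv0$ this is classical.)

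Suppose that $m>5$, so that $q>6$ and $pq'\le6$. By Young's inequality,
\[
\iint|f_n(u_n)u_n'|\le\tfrac{c_1}2\norm{u_n'}_{L^q}^q+C\int_0^t(1+E_n^3).
\]
Hence $E_n$ and $\norm{u_n'}_{L^q}$ are bounded on an interval $[0,T]$ determined by $E(0)$, and a subsequence of $u_n$ converges in $C([0,T];L^2)$ to some $u$. Since $u_n-a=\int_0^tu_n'$ is bounded in $L^\infty L^q$, the convergence holds in $C([0,T];L^6)$. Thus $f_n(u_n)\to f(u)$ in $L^{q'}$.

Apply Proposition \ref{dq} to $u_n-u_j$ and use \eqref{Q} and the monotonicity of $g$. It follows that $(u_n,u_n')$ is a Cauchy sequence in $C([0,T];H^1_0\times L^2)$. Therefore $g(u_n')\rightharpoonup g(u_t)$ in $L^{q'}$, and $u$ is a weak solution. Proposition \ref{dq} gives \eqref{EI}.

\subsection{Uniform Estimates for $m\le5$}\label{unif}
In the rest of this section $q\le6$, and we may take $p=5$. We have
\[
|\Phi_n(s)-\Phi_n(s')|\le C(1+|s'|^5)|s-s'|+C|s-s'|^6 .
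\]
Hence there is $\epsilon_0>0$ with the following property. If $a_j\rightharpoonup a_\infty$ in $H^1_0$, $\norm{\nabla(a_j-a_\infty)}_2\le\epsilon_0$ and $n_j\le\infty$, then
\begin{equation}\label{conc}
\int_\Om|\Phi_{n_j}(a_j)-\Phi_{n_j}(a_\infty)|\le\tfrac14\norm{\nabla(a_j-a_\infty)}_2^2+o(1).
\end{equation}

\noindent\textbf{Step 1}: \emph{As $T\to0$, uniformly in $n$,}
\begin{equation}\label{small}
\sup_{[0,T]}\big(\norm{\nabla(u_n-a)}_2+\norm{u_n'-b}_2\big)+\norm{u_n'}_{L^q}+\norm{g(u_n')}_{L^{q'}}\longrightarrow0,
\end{equation}
\emph{the last two norms being taken over $\Om\times(0,T)$.}

Let $\eta_n(t)=\norm{\nabla(u_n(t)-a)}_2^2+\norm{u_n'(t)-b}_2^2+\int_0^t\int_\Om g(u_n')u_n'$. By the growth conditions on $g$, it suffices to show that $\eta_n(t)\to0$ as $t\to0$, uniformly in $n$. Otherwise there are $\epsilon\in(0,\epsilon_0^2]$, indices $n_j$ and times $t_j\to0$ at which $\eta_{n_j}$ first reaches $\epsilon$. On $[0,t_j]$ the equation bounds $u_{n_j}''$ in $L^{q'}H^{-1}$. Hence $(u_{n_j},u_{n_j}')(t_j)\rightharpoonup(a,b)$ in $H^1_0\times L^2$. The energy identity, written with $Q$, together with \eqref{yt} and \eqref{conc} gives $\epsilon/4\le o(1)$. This is a contradiction.

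\medskip
\noindent\textbf{Step 2}: \emph{Control of the maximal function.}
Let $\delta\in(0,\epsilon_0/2)$ be a small constant, to be fixed in terms of $\Om,k_0,q,f$. Choose $\phi_1,\phi_2\in C_c^\infty(\Om)$ and $K\ge1$ such that
\begin{equation}\label{choice}
\norm{b-\phi_1}_2+\norm{\nabla(k_0a-y_0(0)-\phi_2)}_2+\norm{a\one_{|a|>K/4}}_6<\delta .
\end{equation}
For $n\ge2K$ write $f_n=f^\flat+f_n^\sharp$, where $f^\flat(s)=f(\max\{-K,\min\{s,K\}\})$. Then $f^\flat$ is bounded and $f_n^\sharp$ vanishes on $[-K,K]$.

Let $0<T'\le T\le1$ and $J=[0,2T']$. We reflect the solution about $t=T'$ by setting
\[
\tau(t)=\max\{0,T'-|t-T'|\},\qquad \bar u_n=u_n(\tau),\qquad z=\bar u_n-a-\tau\phi_1 .
\]
Then $z$ satisfies \eqref{lineq} with
\begin{gather*}
F_1=-\one_Jg(u_n'(\tau)),\qquad F_3=f_n^\sharp(\bar u_n)-f_n^\sharp(a),\\
Y=\one_J\big(k_0a+k_0\tau\phi_1-y_n(\tau)-\phi_2+\Delta^{-1}f_n^\sharp(a)\big).
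\end{gather*}
The measure $F_2$ is the sum of $\one_J(f^\flat(\bar u_n)+\Delta\phi_2)$ and three point masses: $b-\phi_1$ at $t=0$ and at $t=2T'$, and $-2(u_n'(T')-\phi_1)$ at $t=T'$.

Note that $\norm{f_n^\sharp(a)}_{6/5}\le C\delta^5$. By \eqref{yt}, \eqref{small} and \eqref{choice}, we can fix $T$, independently of $n$, so that
\[
\N\le C\delta,\qquad T\norm{\phi_1}_\infty\le\min\{\delta,K/4\},
\]
and so that the left side of \eqref{small} is at most $\delta$. Here and below, $C$ does not depend on $\delta$, $K$, $n$ or $T'$.

Put $U_n=\min\{\bar u_n^*,n\}\one_{\bar u_n^*>K}$ and $\beta(T')=\norm{\min\{z^*,n\}}_{6,\infty}$. Since $\bar u_n^*\le|a|\one_{|a|>K/4}+K/2+z^*$, we have
\begin{equation}\label{U}
\bar u_n^*\one_{\bar u_n^*>K}\le2|a|\one_{|a|>K/4}+2z^*,\qquad\norm{U_n}_{6,\infty}\le C(\delta+\beta).
\end{equation}
Moreover $|\partial^hF_3|\le CU_n^4|\partial^h\bar u_n|$, $F_3^*\le CU_n^5$ and $[\bar u_n]_6\le[z]_6+C\delta$.

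The quantity $[z]_6$ is finite. Indeed, $f_n$ is bounded, so Proposition \ref{lin}(a) applies with the whole source placed in $F_2$. Applying the proposition now to the splitting above, and using \eqref{lor}, we obtain
\[
[z]_6+\norm{z^*}_{6,\infty}\le C\delta+C(\delta+\beta)^4\big([z]_6+\delta+\beta\big).
\]
As a function of $T'$, $\min\{z^*,n\}$ is continuous in $L^2$ and bounded by $n$. Hence $\beta$ is continuous, and $\beta(0+)=0$. For small $\delta$, a continuity argument yields
\begin{equation}\label{apriori}
[z]_6+\norm{z^*}_{6,\infty}\le C\delta\qquad\text{for all }T'\le T,\ n\ge2K .
\end{equation}

\subsection{Completion of the Proof of Theorem \ref{exist}}
Along a subsequence, $u_n\to u$ in $C([0,T];L^2)$ and almost everywhere, $(u_n,u_n')(t)\rightharpoonup(u,u_t)(t)$ in $H^1_0\times L^2$ for every $t$, $u_n'\rightharpoonup u_t$ in $L^q$, and $g(u_n')\rightharpoonup\bar g$ in $L^{q'}$. The pair $(u,u_t)$ is weakly continuous, and
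\[
u_{tt}-\Delta\sigma+\bar g=f(u).
\]
By \eqref{small}, the pair is strongly continuous at $t=0$, and $\norm{\nabla(u-a)}_2\le\delta$. Let $\bar u$ be the reflection of $u$ about $T$, as above, and put $U=\bar u^*\one_{\bar u^*>K}$. Fatou's lemma, \eqref{U} and \eqref{apriori} give
\[
\norm U_{6,\infty}+[\bar u]_6\le C\delta .
\]

\noindent\textbf{Step 1}: \emph{If $\chi\in C_c^\infty(0,T)$ and $Z=\chi u$, then $[Z]_6^0=0$.}

The function $Z$ satisfies \eqref{lineq} with
\[
F_1=-\chi\bar g,\quad F_2=2\chi'u_t+\chi''u+\chi f^\flat(u),\quad F_3=\chi f_\infty^\sharp(u),\quad Y=-\chi y .
\]
For $|h|\le1$ we have $|\partial^hF_3|\le CU^4\big(|\partial^hZ|+C_\chi|h|\,|\bar u|\one_{[-1,2]}(t)\big)$. Since $[Z]_6<\infty$, Proposition \ref{lin}(b) and \eqref{lor} give $[Z]_6^0\le C\delta^4[Z]_6^0$. The claim follows for small $\delta$.

\medskip
\noindent\textbf{Step 2}: \emph{Energy identity and continuity.}
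Define
\begin{gather*}
\HH(t)=Q(t)+\int_0^t\!\!\int_\Om\bar gu_t-\int_\Om\Phi(u(t)),\\
e(t)=\limsup_{h\downarrow0}\frac1h\int_{|s-t|<h}\norm{\nabla(u(s)-u(t))}_2^2\,ds .
\end{gather*}
Let $0<t_1<t_2<T$, and let $\hat u$ be as in Proposition \ref{dq}. By weak continuity, the integral of $f(\hat u)D_h\hat u$ over $\Om\times(\R\setminus[t_1,t_2])$ tends to zero. On the whole line,
\[
\iint f(\hat u)D_h\hat u=\frac1h\iint\frac{f(\hat u(t))+f(\hat u(t+h))}2\,\partial^h\hat u(t).
\]
The integrand on the right differs from $\partial^h\Phi(\hat u)$ by at most $C(K^4+U^4)|\partial^h\hat u|^2$. Also $h^{-1}\int_\R\partial^h\Phi(\hat u)\,dt=\Phi(u(t_2))-\Phi(u(t_1))$ and $\norm{\partial^h\hat u}_{L^2}\le Ch$. Therefore
\[
|\HH(t_2)-\HH(t_1)|\le C\limsup_{h\downarrow0}\frac1h\iint U^4|\partial^h\hat u|^2 .
\]
By Step 1 and \eqref{lor}, the times $t\in[t_1,t_2-h]$ contribute nothing in the limit. The two remaining intervals of length $h$ are estimated by \eqref{lor}, and we get
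\begin{equation}\label{flux}
|\HH(t_2)-\HH(t_1)|\le C\delta^4(e(t_1)+e(t_2)).
\end{equation}
Now $e=0$ almost everywhere, by Lebesgue's differentiation theorem, and $\HH$ is continuous at $0$. Hence $\HH=\HH(0)$ almost everywhere, and $|\HH(t)-\HH(0)|\le C\delta^4e(t)$ for every $t\in(0,T)$.

On the other hand, weak continuity and \eqref{conc} show that, as $s\to t$,
\begin{equation}\label{lower}
\HH(s)-\HH(t)\ge\tfrac14\big(\norm{\nabla(u(s)-u(t))}_2^2+\norm{u_t(s)-u_t(t)}_2^2\big)-o(1).
\end{equation}
Averaging in $s$ gives $\HH(0)-\HH(t)\ge e(t)/8$. For small $\delta$ this forces $e(t)=0$. Thus $\HH$ is constant on $[0,T)$, and \eqref{lower} shows that $(u,u_t)$ is strongly continuous there.

\medskip
\noindent\textbf{Step 3}: \emph{Identification of the damping.}
Fix $t<T$. The memory terms in $E$ and $D$ are weakly lower semicontinuous. With \eqref{conc}, this gives
\[
\liminf_n\Big(E_n(t)+D_n(t)-\int_\Om\Phi_n(u_n(t))\Big)\ge E(t)+D(t)-\int_\Om\Phi(u(t)).
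\]
Comparing the energy identity of $u_n$ with Step 2 and \eqref{Q}, we find
\[
\limsup_n\int_0^t\!\!\int_\Om g(u_n')u_n'\le\int_0^t\!\!\int_\Om\bar gu_t .
\]
Since $g$ is monotone and continuous, Minty's argument yields $\bar g=g(u_t)$. After replacing $T$ by $T/2$, the function $u$ is a weak solution satisfying \eqref{EI}.

\medskip
\noindent\textbf{Step 4}: \emph{The existence time for $p<5$.}
In this case
\[
|\Phi_n(s)-\Phi_n(s')|\le C_K|s-s'|+CK^{p-5}(|s|^6+|s'|^6).
\]
Taking $K$ large, we get $E_n(t)+\iint g(u_n')u_n'\le E(0)+1$ on an interval determined by $E(0)$. With $\phi_1=\phi_2=0$ and $TC_K\le1$, the quantity $\N$ is then bounded in terms of $E(0)$ alone. Every estimate involving $f_n^\sharp$ now carries the extra factor $K^{p-5}$. For $K$ large in terms of $E(0)$, this factor supplies the smallness that came from $\delta^4$ above. Finally, \eqref{conc} holds without the bound $\epsilon_0$, by compactness. The same proof therefore gives $T=T(E(0))$.\qed

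\section{Uniqueness of weak solutions}

\subsection{Space-Time Integrability}\label{ST}
We show that under \eqref{hist} the approximations $u_n$ are bounded in $S_T$ for small $T$. Their limit is then a weak solution in $S_T$. For $m=5$ the bound is the energy bound, so let $m<5$. We keep the choices of Section \ref{unif} and omit the index $n$ on $u$, $y$ and $\sigma$.

By \eqref{hist}, $y_0\in L^\infty L^{3\kappa+3}$. The Volterra equation $k_0u-\mu*u=\sigma+y_0$ is solved by a Neumann series, since $\int_0^\infty\mu=k_0-1$. Hence, if $T$ is small and $T'\le T$,
\begin{equation}\label{volt}
\norm u_{S_{T'}}\le\norm\sigma_{S_{T'}}+\delta .
\end{equation}
By \eqref{small} and \eqref{choice} we also have
\begin{equation}\label{tail}
\sup_{[0,T]}\norm{u\one_{|u|>K}}_6\le C\delta .
\end{equation}

\emph{Case 1: $m\le5/3$.} Here $\kappa=3$ and $q\le8/3$. Use the reflected function $z$ of Section \ref{unif}, but place $f_n^\sharp(\bar u_n)\one_J$ in $F_2$, so that $F_3=0$ and $k_0z+Y=\sigma-\phi_2$ on $[0,T']$. Proposition \ref{lin}(c) and \eqref{volt} show that $\norm u_{S_{T'}}$ is finite. With \eqref{tail}, they give for small $T$
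\[
\norm u_{S_{T'}}\le C\delta+C\norm{f_n^\sharp(u)}_{L^1(0,T';L^2)}\le C\delta+C\delta\norm u_{S_{T'}}^4 .
\]
By continuity in $T'$, $\norm u_{S_T}\le C\delta$.

\emph{Case 2: $5/3<m<5$.} Here $1<\kappa<3$. We apply the multiplier of \cite{TY,LMHZ} to $\sigma$. Let $B(s)=\min\{|s|,L\}^{\kappa-1}s$ and $\Sigma=|B(\sigma)|^{1/\kappa}$. Then $\Sigma\le|\sigma|$ and $B'(\sigma)\le\kappa\Sigma^{\kappa-1}$. Sobolev's inequality for $(\sigma B(\sigma))^{1/2}$ gives
\[
\norm\Sigma_{3\kappa+3}^{\kappa+1}\le C\int_\Om B'(\sigma)|\nabla\sigma|^2 .
\]
The function $B(\sigma)$ lies in $L^\infty H^1_0\subset L^q$ and has a time derivative in $L^1L^2$. Testing the equation with it, we obtain
\begin{multline*}
\norm\Sigma_{S_T}^{\kappa+1}\le C\sup_t\norm{u_t}_2\norm\sigma_{2\kappa}^\kappa+C\iint\Sigma^{\kappa-1}|u_t|\big(|u_t|+|y_t|\big)\\
+C\iint\big(|g(u_t)|+|f_n(u)|\big)\Sigma^\kappa .
\end{multline*}
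Since $\kappa<3$ and $y_t\in L^1L^6$, the first term and the term with $y_t$ are bounded uniformly in $n$ and $L$. Next, $\kappa q=\kappa+5$, and $m\ge5/3$ implies $(\kappa-1)q/(q-2)\le\kappa+5$. Moreover
\begin{equation}\label{interp}
\norm\Sigma_{\kappa+5}^{\kappa+5}\le\norm\Sigma_6^4\norm\Sigma_{3\kappa+3}^{\kappa+1}.
\end{equation}
So the terms with $u_t^2$ and $g(u_t)$ are at most $C'(1+\norm\Sigma_{S_T}^\kappa)$, with $C'$ independent of $n$ and $L$.

Since $f_n$ is bounded, letting $L\to\infty$ shows first that $\sigma\in S_T$. We then estimate the source by H\"older's inequality, \eqref{volt} and \eqref{tail}:
\[
\norm\sigma_{S_T}^{\kappa+1}\le C'(1+\norm\sigma_{S_T}^\kappa)+C\delta^4(\norm\sigma_{S_T}+\delta)\norm\sigma_{S_T}^\kappa .
\]
For small $\delta$ this is the required uniform bound.

\subsection{Continuous Dependence on Initial Data}
Let $u,v\in S_T$ be weak solutions, let $\tilde u=u-v$, and let $\tilde E$ be the quadratic energy of $\tilde u$. If $m\le5/3$, then $f(u),f(v)\in L^1L^2$. If $m>5/3$, then $f(u),f(v)\in L^{q'}$, by \eqref{interp} and the identity $5q'=\kappa+5$. In both cases Proposition \ref{dq}, \eqref{Q} and the monotonicity of $g$ give
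\begin{equation}\label{diff}
\tilde E(t)\le\tilde E(0)+\int_0^t\!\!\int_\Om V\tilde u\tilde u_t,\qquad V=\int_0^1f'(v+\theta\tilde u)\,d\theta .
\end{equation}

\emph{Case 1: $m\le5/3$.} We have $\norm V_3\le C(1+\norm u_{12}^4+\norm v_{12}^4)\in L^1(0,T)$. Gronwall's inequality gives $\tilde E\le C\tilde E(0)$.

\emph{Case 2: $m>5/3$.} As in \cite{BL1,GRSTT}, we integrate by parts in time:
\[
\int_0^t\!\!\int_\Om V\tilde u\tilde u_t=\frac12\int_\Om V\tilde u^2\Big|_0^t-\frac12\int_0^t\!\!\int_\Om V_t\tilde u^2 .
\]
Let $r=9q/(2q-3)$. Interpolation gives $S_T\cap L^\infty L^6\subset L^{3q'}L^r$. Hence
\[
\norm{V_t}_{3/2}\le C\big\|1+|u|+|v|\big\|_r^3\,(\norm{u_t}_q+\norm{v_t}_q)\in L^1(0,T).
\]
Furthermore,
\[
\int_\Om|V|\tilde u^2\le C_K\norm{\tilde u}_2^2+C\big(\norm{u\one_{|u|>K}}_6^4+\norm{v\one_{|v|>K}}_6^4\big)\norm{\nabla\tilde u}_2^2 .
\]
Since $u$ and $v$ have compact ranges in $L^6$, the last term is at most $\tilde E$ for large $K$. Also $\norm{\tilde u(t)}_2^2\le C\tilde E(0)+Ct\int_0^t\tilde E$. Gronwall's inequality again gives $\tilde E\le C\tilde E(0)$.

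This proves uniqueness. Now let $u_0^j\to u_0$ as in Theorem \ref{unique}. The proof of \eqref{small} is unchanged if the datum varies along this sequence, and \eqref{choice} holds for large $j$ with the same $\phi_1,\phi_2,K$. Hence $T$, the bounds of Section \ref{ST} and \eqref{tail} are uniform for large $j$. So are the constants in the two Gronwall arguments, and Theorem \ref{unique} follows.\qed

\section{Nonexistence}
We prove Theorem \ref{nonexist} by the test function method. Since $p>5$ and $p>6/q'$, there is $\alpha\in(0,\frac12)$ with
\begin{equation}\label{alpha}
(p+1)\alpha>3,\qquad p\alpha>3/q' .
\end{equation}
Assume that $0\in\Om$, and choose $a\in H^1_0$ equal to $|x|^{-\alpha}$ near $0$. Suppose that $u$ is a weak solution on $(-\infty,T]$. Constants below may depend on $u$.

For small $r$, let $B_r=\{|x|<r\}$ and $A=r^{-\alpha}$, so that $a\ge A$ on $B_r$. Because $u_t\in L^\infty L^2\cap L^q$,
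\[
\norm{u(t)-a}_{L^1(B_r)}\le C\min\{tr^{3/2},(tr^3)^{1/q'}\}.
\]
With a small fixed $\epsilon>0$, put
\[
\tau=\min\big\{T,\ \epsilon\max\{r^{3/2-\alpha},r^{(3-\alpha)q'-3}\}\big\}.
\]
For $t\le\tau$ the last norm is at most $A|B_r|/4$. Hence $u(t)\ge A/2$ on at least half of $B_r$.

Let $\Lambda$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$. Let $0\le\zeta\le1$ be a cutoff equal to $1$ on $B_r$, supported in $B_{2r}$, with $|\nabla\zeta|\le C/r$. The function $\phi=\zeta\Lambda(u/A)$ is admissible in \eqref{weak}. It satisfies
\[
f(u)\phi\ge0,\qquad u_t\phi_t\ge0,\qquad\norm{\nabla\phi}_2\le C(r^{1/2}+A^{-1})\le Cr^\alpha .
\]
Therefore
\[
c\,\tau r^{3-p\alpha}\le\int_0^\tau\!\!\int_\Om f(u)\phi\le C\big(r^{3/2}+\tau r^\alpha+(\tau r^3)^{1/q}\big).
\]
Dividing by $\tau r^{3-p\alpha}$ and inserting the value of $\tau$, we obtain
\[
c\le C\big(r^{(p+1)\alpha-3}+r^{p\alpha-3/q'}\big).
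\]
By \eqref{alpha}, this is false for small $r$.\qed

\section{Appendix}
Here we prove Proposition \ref{lin}. The letters $a$, $b$, $w$ and $\rho$ are used with new meanings, and $\langle X\rangle=(1+|X|^2)^{1/2}$.

\subsection{An Interaction Estimate}
Write points of $\R^3$ as $X=(x,x_3)$ with $x\in\R^2$, and the dual variables as $(\xi,k)$.

\begin{proposition}\label{inter}
There is $\epsilon>0$ with the following property. Let $\omega(\xi,k)=\omega_0(k)+\frac12|\xi|^2+r(\xi,k)$ be real and smooth on the ball of radius $2$, with $\norm r_{C^{20}}\le\epsilon$. Let $v,G\in L^2(\R\times\R^3)$ have spatial Fourier support in the unit ball. Suppose that $\partial_sv+i\omega(D)v=G$ and
\begin{equation}\label{work}
\iint|G(s,X)|\,|v(s,X+Z)|\,dX\,ds\le W\langle Z\rangle^{10}\qquad(Z\in\R^3).
\end{equation}
Then $\rho=\int|v|^2dx_3$ satisfies $\norm\rho_{L^\infty_sL^1_x}+\norm\rho_{L^2_sL^4_x}\le CW$.
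\end{proposition}

\begin{proof}
We have $v\in H^1(\R;L^2)$, so $\norm{v(s)}_2\to0$ as $|s|\to\infty$. By \eqref{work}, $\norm{v(s)}_2^2\le2W$. Put
\[
\Lambda=\sup_Z\langle Z\rangle^{-10}\Big\||D_x|^{1/2}\int v(s,X+Z)\overline{v(s,X)}\,dx_3\Big\|_{L^2_{s,x}} .
\]
This is finite by Bernstein's inequality, because $\int\norm{v(s)}_2^4ds<\infty$.

For a smooth symbol $b(\xi,\eta,k)$ define
\[
\rho_b(s,x)=c\int b(\xi,\eta,k)\,\hat v(s,\xi,k)\overline{\hat v(s,\eta,k)}\,e^{ix\cdot(\xi-\eta)}d\xi\,d\eta\,dk,
\]
with $c$ such that $\rho_1=\rho$. Cutting off $b$ and writing it as a Fourier integral expresses $\rho_b$ as a superposition of the functions $\int v(X+Z)\overline{v(X+Z')}dx_3$. Hence, with $|b|=\norm b_{C^{16}}$,
\begin{equation}\label{rhob}
\norm{\rho_b}_{L^\infty_sL^1_x}\le C|b|W,\qquad\norm{|D_x|^{1/2}\rho_b}_{L^2}\le C|b|\Lambda .
\end{equation}
Let $P(\xi)=\nabla_\xi\omega(\xi,k)$ and $V=\int_0^1P(\eta+\theta(\xi-\eta))d\theta$. The equation gives
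\[
\partial_s\rho_b+\operatorname{div}\rho_{bV}=\gamma_b,\qquad\norm{\gamma_b}_{L^1_{s,x}}\le C|b|W .
\]
Here $\gamma_b$ collects the two terms in which one factor $v$ is replaced by $G$, and its bound follows from \eqref{work} by the same superposition.

Let $a(x)=|x|$ and $I(s)=\iint\nabla a(x-x')\cdot\rho_V(x)\rho(x')\,dx\,dx'$. Then $I(s)\to0$ as $|s|\to\infty$. Integrating $I'$ over $\R$ gives
\begin{equation}\label{mor}
\iiint D^2a(x-x'):\big[\rho_{V\otimes V}(x)\rho(x')-\rho_V(x)\otimes\rho_V(x')\big]\,dx\,dx'\,ds\le CW^2 .
\end{equation}
The matrix $D^2a(x)$ equals $e\otimes e/|x|$, where $e$ is a unit vector orthogonal to $x$. Its Fourier transform is $2\pi\,\zeta\otimes\zeta/|\zeta|^3$.

Put $\zeta=\xi-\eta$. Let $\mathcal R$ denote any quadratic form in $\zeta$ whose coefficients are symbols with $|b|\le C\epsilon$. Taylor's formula gives $V=\frac12(P(\xi)+P(\eta))+\mathcal R$ and
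\[
V\otimes V=\tfrac12\big(P(\xi)\otimes P(\eta)+P(\eta)\otimes P(\xi)\big)+\tfrac14\zeta\otimes\zeta+\mathcal R .
\]
We insert these expressions in \eqref{mor} and obtain three kinds of terms.

The terms containing only $P$ have a nonnegative sum. Indeed, fix $e$, and let $j=\operatorname{Re}\int(e\cdot P(D)v)\bar v\,dx_3$ and $n=\int|e\cdot P(D)v|^2dx_3$. Then $j^2\le n\rho$, so
\[
\tfrac12\big(n(x)\rho(x')+n(x')\rho(x)\big)\ge j(x)j(x').
\]
The term $\frac14\zeta\otimes\zeta$ contributes $c_0\norm{|D_x|^{1/2}\rho}_{L^2}^2$ with $c_0>0$, by Plancherel's theorem. Each term containing $\mathcal R$ is at most $C\epsilon\Lambda^2$ in absolute value, by Plancherel's theorem and \eqref{rhob}. Thus
\begin{equation}\label{diag}
\norm{|D_x|^{1/2}\rho}_{L^2}\le CW+C\epsilon^{1/2}\Lambda .
\end{equation}

Apply \eqref{diag} to the four functions $v+i^lv(\cdot+Z)$, $l=0,1,2,3$. For these functions, $W$ and $\Lambda$ increase by a factor of at most $C\langle Z\rangle^{10}$. Polarization now yields $\Lambda\le CW+C\epsilon^{1/2}\Lambda$, so $\Lambda\le CW$ for small $\epsilon$. The embedding $\dot H^{1/2}(\R^2)\subset L^4$ completes the proof.
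\end{proof}

\subsection{Waves of Unit Frequency}
Let $M\ge1$ and $\Om_M=M\Om$. Functions on $\Om_M\times\R$ are extended by zero. We denote the time frequency by $\tau$ and put $\vartheta=\langle\cdot\rangle^{-10}$ on $\R^4$.

\begin{proposition}\label{unit}
Let $w\in L^2(\R;H^2\cap H^1_0(\Om_M))$ be real, with time frequencies in $\frac12\le|\tau|\le2$. Put $G=w_{tt}-\Delta w$ in $\Om_M\times\R$, and
\[
\W=\iint|G|\big(|w|+|\nabla w|+\vartheta*|w|\big)+M^{-1}\norm w_{L^2H^1}^2 .
\]
Then $\norm w_{L^5_xL^2_t}^2+\norm w_{L^4(L^8+L^2)}^2\le C\W$, with $C$ independent of $M$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{The boundary.} Take $d_1\in C^2(\overline\Om)$, positive in $\Om$ and equal to the distance to $\Gamma$ near $\Gamma$. Put $d(x)=Md_1(x/M)$. Then $|D^2d|\le C/M$, and $|\nabla d|=1$ where $d\le cM$.

Let $\psi(d)=2-(1+d)^{-1}$ and $w_d=\nabla d\cdot\nabla w$. Multiply the equation by $\psi w_d+\frac12\psi'w$ and integrate. The terms $\psi'(w_t^2-|\nabla w|^2)$ cancel, and we obtain
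\[
\frac12\iint_{\partial\Om_M\times\R}|\partial_nw|^2+\iint\frac{w_d^2}{(1+d)^2}-\frac32\iint\frac{w^2}{(1+d)^4}\le C\W .
\]
All terms containing $D^2d$, or coming from the region $d>cM$, are bounded by $CM^{-1}\norm w_{L^2H^1}^2$. Expanding the square of $(1+d)^{-1}w_d-\frac32(1+d)^{-2}w$ and integrating by parts gives Hardy's inequality
\[
\frac94\iint\frac{w^2}{(1+d)^4}\le\iint\frac{w_d^2}{(1+d)^2}+CM^{-1}\norm w_{L^2}^2 .
\]
Since $\frac94>\frac32$, it follows that
\begin{equation}\label{rellich}
\iint_{\partial\Om_M\times\R}|\partial_nw|^2+\iint\frac{w^2}{(1+d)^4}\le C\W .
\end{equation}

In $\R^4$ we have $w_{tt}-\Delta w=H$, where $H=G+\partial_nw\,dS$. The part of $\partial\Om_M$ in a ball of radius $\ell$ has area at most $C\ell^2$. Hence
\[
\iint_{\partial\Om_M\times\R}(\vartheta*|w|)^2\le C\iint_{\partial\Om_M\times\R}\vartheta*w^2\le C\iint\frac{w^2}{(1+d)^7}.
\]
Together with \eqref{rellich}, this gives
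\begin{equation}\label{H}
\int_{\R^4}(\vartheta*|w|)\,d|H|\le C\W .
\end{equation}

\noindent\textbf{Step 2}: \emph{Frequencies near the cone.} Choose finitely many space-time multipliers $Q_\alpha$ with smooth symbols. Each symbol is supported in a ball of small radius $c$ centred on the cone $|\xi|=|\tau|$, and their sum is $1$ near the part of the cone where $\frac12\le|\tau|\le2$.

Fix $\alpha$ and put $v=Q_\alpha w$. After a rotation, the centre of the ball is $\tau=\tau_0$, $\xi=(0,0,\tau_0)$. We use two choices of the variables $(s,x_3)$ in Proposition \ref{inter}. In the first, $s$ is the time and $x_3$ is the third space coordinate. In the second, these two are interchanged. Let $\varsigma$ be dual to $s$, and let $\xi'\in\R^2$ be the transverse frequency. On the ball, the wave symbol is a smooth nonvanishing multiple of
\[
\varsigma-k\sqrt{1\pm|\xi'|^2/k^2},
\]
with the upper sign for the first choice. Thus $v$ solves a first order equation in $s$, whose right side is the convolution of $H$ with a Schwartz function. By \eqref{H} and the inequality $\vartheta(\cdot+Z)\le C\langle Z\rangle^{10}\vartheta$, condition \eqref{work} holds with $W=C\W$.

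Substitute $(c\xi',\tau_0+ck)$ for $(\xi',k)$, and rescale $s$ by a constant of size $c^{-2}$ and of suitable sign. The dispersion relation takes the form required in Proposition \ref{inter}, with $\norm r_{C^{20}}=O(c)$. We fix $c$ so that the proposition applies.

The first choice of variables, with Bernstein's inequality in $x_3$, gives $\norm v_{L^4L^8}^2\le C\W$. For the second choice $\rho=\int|v|^2dt$. The inequality $\int\rho^{5/2}dx\le\norm\rho_{L^1_x}^{1/2}\norm\rho_{L^4_x}^2$ then gives $\norm v_{L^5_xL^2_t}^2\le C\W$.

\medskip
\noindent\textbf{Step 3}: \emph{The remaining frequencies.} The Fourier transform of $w_0=w-\sum Q_\alpha w$ vanishes where $\big||\xi|^2-\tau^2\big|\le c'$, for some $c'>0$. Let $\beta$ be smooth, odd, nonnegative on $(0,\infty)$ and equal to $1$ on $[c',\infty)$. Then
\[
(1+|\xi|^2)|\hat w_0|^2\le C(|\xi|^2-\tau^2)\,\beta(|\xi|^2-\tau^2)\,|\hat w|^2 .
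\]
For $|\tau|\le2$, the multiplier $\beta(|\xi|^2-\tau^2)$ is the identity minus convolution with a Schwartz function $K_0$. Since $w$ vanishes on the boundary, \eqref{H} gives
\[
\norm{w_0}_{L^2H^1}^2\le C\langle H,w-K_0*w\rangle\le C\W .
\]
This controls $w_0$ in $L^5_xL^2_t$ by Sobolev's inequality, and in $L^4L^2$ by Bernstein's inequality in $t$.
\end{proof}

\subsection{Proof of Proposition \ref{lin}}
After dilating $\Om$ and dividing $Y$ by $k_0$, we may assume that $k_0=1$. Let $F$ be the right side of \eqref{lineq}. Let $z=\sum z^M$, $M=1,2,4,\dots$, be a smooth dyadic decomposition in time frequency with even symbols. Thus $z^1$ has $|\tau|\le2$, and $z^M$ has $M/2\le|\tau|\le2M$ for $M\ge2$. We write $z^{\le L}=\sum_{M\le L}z^M$.

\medskip
\noindent\textbf{Step 1}: \emph{One frequency.} Fix $M\ge2$ and put
\[
v(x,t)=M^{-1/2}z^M(x/M,t/M).
\]
Let $\tilde Y$ be obtained from $Y^M$ in the same way, and let $\tilde F$, $\tilde F_i$ be obtained from $F^M$, $F_i^M$ with the factor $M^{-5/2}$. Then $v_{tt}-\Delta v=\tilde F$ on $\Om_M\times\R$. The scaling preserves the energy norm, the norms of $F_2^M$ in $L^1L^2$ and of $\nabla Y_t^M$ in $L^1L^2$, and the product $\norm{F_1^M}_{L^{q'}}\norm{z_t^M}_{L^q}$. Moreover
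\begin{gather*}
\norm v_{X^6}=M^{1/2}\norm{z^M}_{X^6},\qquad\norm v_{L^5_xL^2_t}=M^{3/5}\norm{z^M}_{L^5_xL^2_t},\\
\norm{\tilde F_3}_{X^{6/5}}=M^{1/2}\norm{F_3^M}_{X^{6/5}} .
\end{gather*}
At unit frequency, $\partial_t$ and $\partial_t^{-1}$ are bounded on all the spaces used here.

Let $R=(1-\Delta)^{-1}$ on $\Om_M$, with the Dirichlet condition. Its kernel is dominated by $e^{-|x|}/(4\pi|x|)$. On $\Om$ we have $\norm\phi_{W^{2,r}}\le C\norm{\Delta\phi}_r$ for $\phi\in W^{2,r}\cap W^{1,r}_0$ and $1<r<\infty$ \cite[Lemma 9.17]{GTr}. Interpolating the first derivatives and rescaling, we see that $\nabla R$ is bounded on $L^r(\Om_M)$, uniformly in $M$. The Marcinkiewicz--Zygmund theorem and real interpolation extend the bounds for $R$ and $\nabla R$ to $X^6$ and $X^{6/5}$.

Put $w=R(1-R)v$, so that $G=R(1-R)\tilde F$ in Proposition \ref{unit}. Let $G_2=R(1-R)(\tilde F_2+\Delta\tilde Y)$. We estimate the three parts of $G$ by the dualities between $L^{q'}$ and $L^q$, between $L^1L^2$ and $L^\infty L^2$, and between $X^{6/5}$ and $X^6$. This gives
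\begin{equation}\label{WM}
\W\le C\N\big(\norm{F_1^M}_{L^{q'}}+\norm{G_2}_{L^1L^2}+\norm{(\nabla z^M,z_t^M)}_{L^2}\big)+C\norm{\tilde F_3}_{X^{6/5}}\norm v_{X^6}.
\end{equation}
The bracket is at most $C\gamma_M$, where
\[
\gamma_M=\norm{F_1^M}_{L^{q'}}+\norm{F_2^M}_{L^1L^2}+\norm{\nabla Y_t^M}_{L^1L^2}+\norm{(\nabla z^M,z_t^M)}_{L^2}\le C\N .
\]
The equation also gives $R\tilde F=v-R(v-v_{tt})$. The same dualities therefore yield
\begin{equation}\label{RF}
\norm{R\tilde F}_{L^2H^1}^2=\langle\tilde F,v-R(v-v_{tt})\rangle\le C\N\gamma_M+C\norm{\tilde F_3}_{X^{6/5}}\norm v_{X^6}.
\end{equation}

To recover $v$, put $\Theta(\rho)=\rho^2(1-\rho)$ and $\rho_0=(1+\tau^2)^{-1}$. After Fourier transformation in time, $R\tilde F=(1-R/\rho_0)v$. The polynomial $1-\Theta(\rho)/\Theta(\rho_0)$ is divisible by $1-\rho/\rho_0$, and the quotient equals $1$ at $\rho=0$. Hence
\begin{equation}\label{decomp}
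v=m_0(D_t)Rw+R\tilde F+m_2(D_t)R^2\tilde F+m_3(D_t)R^3\tilde F,
\end{equation}
with fixed symbols $m_j\in C_c^\infty(\R\setminus\{0\})$.

The operator $R$ maps $L^5_xL^2_t$ into $L^5_xL^2_t\cap L^\infty_xL^2_t\subset X^6$, and $L^2H^1_0\subset L^5_xL^2_t\cap X^6$. We combine Proposition \ref{unit} with \eqref{WM}--\eqref{decomp}, and absorb the finite quantity $\norm v_{X^6}$. The result is
\begin{equation}\label{oneM}
M^{1/2}\norm{z^M}_{X^6}+M^{3/5}\norm{z^M}_{L^5_xL^2_t}\le C(\N\gamma_M)^{1/2}+CM^{1/2}\norm{F_3^M}_{X^{6/5}}.
\end{equation}
For $M=1$ the left side is at most $C\N$, by Sobolev's inequality.

The convolution kernels defining $F_3^M$, $M\ge2$, have mean zero. Hence $M^{1/2}\norm{F_3^M}_{X^{6/5}}\le C[F_3]_{6/5}$, and the upper limit of this quantity as $M\to\infty$ is at most $C[F_3]^0_{6/5}$. Also
\[
\norm{\partial^hz}_{X^6}\le C\sum_M\min\{1,M|h|\}\norm{z^M}_{X^6}.
\]
So \eqref{oneM} gives the bound for $[z]_6$ in (a). Under the hypotheses of (b) we have $\gamma_M\to0$, and (b) follows.

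\medskip
\noindent\textbf{Step 2}: \emph{The maximal function.} Normalize $\N+\N_3=1$. By \eqref{oneM} and Bernstein's inequality in $t$,
\begin{equation}\label{max5}
\norm{(z^M)^*}_5\le CM^{-1/10},\qquad\norm{(z^M)^*}_q\le CM^{-1/q'} .
\end{equation}
It suffices to show that $|\{z^*>C_0N^{1/2}\}|\le CN^{-3}$ for dyadic $N\ge1$. By Chebyshev's inequality, it is enough to split $z$ into a bounded number of terms $\zeta$, each satisfying
\begin{equation}\label{goal}
\norm{\zeta^*}_{r,\infty}\le CN^{1/2-3/r}\quad\text{for one of }r=q',\,2,\,q,\,5,\,6,\,\infty .
\end{equation}
Let $R_N=(1-N^{-2}\Delta)^{-1}$ on $\Om$. Let $L$ be the largest dyadic number not exceeding $\min\{N,N^{(6-q)/(2q-2)}\}$. Since $1-R_N=-N^{-2}\Delta R_N$, we have
\[
z=R_Nz+(1-R_N)\sum_{M>N}z^M+(1-R_N)\sum_{L<M\le N}z^M+N^{-2}R_N(F-z_{tt})^{\le L}.
\]
The kernel of $R_N$ is dominated by $N^2e^{-N|x|}/(4\pi|x|)$, and $(R_N\zeta)^*\le R_N(\zeta^*)$.

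The first term satisfies \eqref{goal} with $r=\infty$, because $z\in L^\infty L^6$. By \eqref{max5}, the second term and the term with $z_{tt}$ satisfy it with $r=5$. The third term is present only if $L<N$. In that case $L^{-1/q'}\le CN^{1/2-3/q}$, and \eqref{max5} gives \eqref{goal} with $r=q$.

It remains to consider $\zeta=N^{-2}R_NF^{\le L}$ for each of the four parts of $F$.
\begin{itemize}
\item For $F_1$, Bernstein's inequality gives $\norm{\zeta^*}_{q'}\le CN^{-2}L^{1/q'}\le CN^{1/2-3/q'}$.
\item For $F_2$, it gives $\norm{\zeta^*}_2\le CN^{-2}L\le CN^{-1}$.
\item For $F_3$, we have $\zeta^*\le C|x|^{-1}*F_3^*$, which is bounded in $L^{6,\infty}$ by the weak Young inequality.
\item For $\Delta Y$, we have $\zeta=(R_N-1)Y^{\le L}$, and $\norm{Y^*}_6\le C\norm{Y_t}_{\mathcal MH^1_0}$.
\end{itemize}
This proves (a).

\medskip
\noindent\textbf{Step 3}: \emph{Proof of} (c). Now $F_3=0$ and $\norm{F_1}_{L^{8/5}}\le C\N$. For $M=1$, the equation $-\Delta(z+Y)^1=(F_1+F_2-z_{tt})^1$ and the embedding $W^{2,8/5}\subset L^{12}$ give the required bound. For $M\ge2$ write $(z+Y)^M=h_M+e_M$, where $h_M$ is the first term of \eqref{decomp} in the original variables. Let $A=\sqrt{-\Delta}$ on $\Om$.

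The operator $R$ maps $L^8+L^2$ into $L^8\cap L^\infty$. By Proposition \ref{unit}, the function
\[
a_M(t)=M^{1/8}\norm{h_M(t)}_8+M^{-1/4}\norm{h_M(t)}_\infty
\]
satisfies $\norm{a_M}_{L^4(\R)}^2\le C\W$, with $\W$ bounded by \eqref{WM}.

The bracket in \eqref{WM} has $\ell^2$ norm in $M$ at most $C\N$. For $F_1$ this follows from the Littlewood--Paley inequality in $t$, since $q'\le2$. For $z$ it follows from Plancherel's theorem. Finally, up to a convolution in time, $G_2$ is obtained by applying
\[
\frac{(A/M)^2}{(1+A^2/M^2)^2}\ \text{ to }F_2\qquad\text{and}\qquad\frac{(A/M)^3}{(1+A^2/M^2)^2}\ \text{ to }AY_t .
\]
These spectral multipliers are square summable in $M$, so Minkowski's inequality applies. Consequently $\sum_M\norm{a_M}_{L^4(\R)}^4\le C\N^4$.

Let $M_1\le\dots\le M_{12}$. Placing the first four factors in $L^\infty$ and the others in $L^8$, we find
\[
\int_\Om\prod_j|h_{M_j}|\le(M_1/M_{12})^{1/8}\prod_ja_{M_j}.
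\]
Summation gives $\norm{\sum_Mh_M(t)}_{12}\le C\norm{a_M(t)}_{\ell^{12}}\le C\norm{a_M(t)}_{\ell^4}$. Hence $\norm{\sum_Mh_M}_{L^4L^{12}}\le C\N$.

We turn to $e_M$. Its part coming from $F_1$ consists of the operators $M^{-2}R_M^j$, $j=1,2,3$, composed with time convolutions whose kernels are bounded by $CM\langle Mt\rangle^{-2}$. By Young's inequality, these operators map $L^{8/5}$ to $L^{12}$ with norm at most $CM^{-3/8}$. Since $\sum_MM^{5/8}\langle Mt\rangle^{-2}\le C|t|^{-5/8}$, the Hardy--Littlewood--Sobolev inequality in $t$ bounds the sum of these parts in $L^4L^{12}$ by $C\norm{F_1}_{L^{8/5}}$.

For the other parts we use $R\Delta\tilde Y+\tilde Y=R\tilde Y$ and $R^j\Delta=R^{j-1}(R-1)$. Their sum over $M$ has the form $\mathcal K_1(\cdot,A)*F_2+\mathcal K_2(\cdot,A)*AY_t$, where for $\lambda>0$
\[
\norm{\mathcal K_1(\cdot,\lambda)}_{L^4(\R)}+\norm{\mathcal K_2(\cdot,\lambda)}_{L^4(\R)}\le C\sum_M\frac{M^{3/4}(1+M/\lambda)}{M^2+\lambda^2}\le C\lambda^{-5/4}.
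\]
Expanding in eigenfunctions and using Minkowski's inequality, we bound this sum in $L^4D(A^{5/4})$ by $C\N$. Since $D(A^{5/4})\subset H^{5/4}\subset L^{12}$, assertion (c) follows.\qed

\end{document}
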